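\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A Short Proof of the Creased PMT]{A Short Proof of the Positive Mass Theorem for Creased Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive mass theorem of Kazaras-Khuri-Lin for creased initial data. After a conformal change obtained from Poisson's equation, the crease is removed by an explicit interpolation which preserves the dominant energy condition. The result then follows from the positive mass theorem for smooth data.
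\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M^n,g,k)$, $n\geq3$, be an \emph{initial data set}, that is, a connected oriented Riemannian manifold, possibly with boundary, together with a symmetric $2$-tensor $k$. Its energy and momentum densities are
\begin{equation}
\mu=\tfrac12\left(R_g+(\Tr_gk)^2-|k|_g^2\right),\qquad J=\Div_g\left(k-(\Tr_gk)g\right),
\end{equation}
and the \emph{dominant energy condition} (DEC) is the inequality $\mu\geq|J|_g$. We call the data \emph{asymptotically flat} if $\mu,J\in L^1$, and if the complement of a compact set is a finite union of ends, each with coordinates $x\in\mathbb{R}^n\setminus B$ in which
\begin{equation}\label{eq:AF}
g_{ij}-\delta_{ij}=O_2(r^{-q}),\qquad k_{ij}=O_1(r^{-q-1}),\qquad q>\tfrac{n-2}{2}.
\end{equation}
Here $r=|x|$, and $u=O_m(r^{-s})$ means that $\partial^lu=O(r^{-s-l})$ for $0\leq l\leq m$. Each end has an ADM energy and linear momentum
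\begin{align}
E&=\lim_{r\to\infty}\frac{1}{2(n-1)\omega_{n-1}}\int_{S_r}\sum_{i}(g_{ij,i}-g_{ii,j})\upsilon^j\,dA,\\
P_i&=\lim_{r\to\infty}\frac{1}{(n-1)\omega_{n-1}}\int_{S_r}\left(k_{ij}-(\Tr_gk)g_{ij}\right)\upsilon^j\,dA,
\end{align}
where $\upsilon$ is the outer unit normal of the coordinate sphere $S_r$ and $\omega_{n-1}=|S^{n-1}|$. We will use the classical positive mass theorem (PMT) of Witten \cite{Witten,ParkerTaubes}; see \cite[Section 8.3]{Lee} for a treatment in all dimensions.

\begin{theorem}[Witten]\label{thm:witten}
A smooth asymptotically flat spin initial data set without boundary which satisfies the DEC has $E\geq|P|$ in each end.
\end{theorem}

The subject of this note is the extension of this inequality to data that are singular along a hypersurface. For $k=0$, such extensions were found by Shi-Tam \cite{ShiTam} using spinors and by Miao \cite{Miao} using mollification. For general $k$, Shibuya \cite{Shibuya} treated spin data satisfying the DEC in the sense of distributions, and Tsang \cite{Tsang} treated corners in dimension 3. Kazaras-Khuri-Lin \cite{KKL} then discovered that the two sides need only be compared up to a boost of the normal bundle, whose angle may vary from point to point. This freedom has since been applied to scalar curvature problems in \cite{FHH,AAQW}. Written in components, \cite[Definition 1.2]{KKL} reads as follows.

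\begin{definition}\label{def:crease}
Let $(M^n_+,g_+,k_+)$ be asymptotically flat and let $(M^n_-,g_-,k_-)$ be compact. Suppose that both are smooth up to the boundary, and that they have the same boundary $\Sigma$ with the same induced metric $\gamma_0$. Let $\nu$ denote the unit normal pointing out of $M_-^n$ and into $M_+^n$, and on each side set
\begin{equation}
H_\pm=\Div_\Sigma\nu,\qquad K_\pm=\Tr_{\gamma_0}k_\pm,\qquad\beta_\pm=k_\pm(\nu,\cdot)|_{T\Sigma}.
\end{equation}
The pair is an \emph{asymptotically flat DEC-creased initial data set} if there is a function $f\in C^\infty(\Sigma)$, the hyperbolic angle, such that
\begin{equation}\label{eq:crease}
H_-\cosh f+K_-\sinh f-H_+\ \geq\ \sqrt{\left(H_-\sinh f+K_-\cosh f-K_+\right)^2+|\beta^\Delta|^2_{\gamma_0}},
\end{equation}
where $\beta^\Delta=\beta_+-\beta_--df$. We write $M^n=M_-^n\cup_\Sigma M_+^n$.
\end{definition}

In the notation of \cite{KKL}, the left side of \eqref{eq:crease} is $\langle F(\vec H_-)-\vec H_+,\nu_+\rangle$, and the expression in parentheses is $\langle F(\vec H_-)-\vec H_+,\tau_+\rangle$. Our purpose is to give a simpler proof of the main result of that paper, \cite[Theorem 1.3]{KKL}.

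\begin{theorem}[Kazaras-Khuri-Lin]\label{thm:main}
Let $(M^n_\pm,g_\pm,k_\pm)$ be an asymptotically flat DEC-creased initial data set with $M^n$ spin. If the DEC holds on both $M_-^n$ and $M_+^n$, then $E\geq|P|$ in every end of $M_+^n$.
\end{theorem}

The original proof solves the Dirac-Witten equation with a transmission condition along $\Sigma$. It requires a computation of spinorial boundary terms, density and Poincar\'e lemmas adapted to the transmission condition, and a boundary regularity theorem proved with the theory of B\"ar-Ballmann \cite{BaerBallmann} and a pseudodifferential parametrix. We avoid all of this by showing that the crease can be removed.

\begin{theorem}\label{thm:smoothing}
Let $(M^n_\pm,g_\pm,k_\pm)$ be an asymptotically flat DEC-creased initial data set satisfying the DEC on both sides. Then $M^n$ carries smooth asymptotically flat initial data with $\mu>|J|$ everywhere, such that in each end the momentum equals that of $(g_+,k_+)$ and the energy is as close as desired to that of $(g_+,k_+)$.
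\end{theorem}

Theorem \ref{thm:main} is immediate from Theorems \ref{thm:witten} and \ref{thm:smoothing}. The proof of Theorem \ref{thm:smoothing} has two steps. First, a conformal change makes both the DEC and \eqref{eq:crease} strict. Second, in a layer of width $2\delta$ we bend the slice through the angle $f$, by putting a bump of integral $f$ into $k(\nu,\nu)$, while interpolating the two null second fundamental forms. The part of $(\mu,J)$ of size $\delta^{-1}$ is then, to leading order, a positive multiple of a boost of the jump measured by \eqref{eq:crease}. It therefore dominates the remaining terms. The only analysis involved is the Dirichlet problem for the scalar Laplacian. The spinorial mass formula and the rigidity statement \cite[Theorems 1.4 and 1.5]{KKL} are separate results, which we neither use nor reprove.

\vspace{12pt}

\noindent{\bf Relation to earlier smoothing arguments.} The closest work is that of Jang-Wood \cite{JangWood}, who also pass to the strict DEC, smooth the data, and apply the PMT for smooth data. They treat the case $f=0$, $K_-=K_+$ of \eqref{eq:crease}, without a spin assumption. Their proof uses a semilinear equation on $M_-^n$, local surjectivity of the modified constraint operator on $M_+^n$, Miao's mollification, and a further conformal change to repair the DEC. Here the first two steps are replaced by a linear Dirichlet problem, and no repair is needed. The idea of reaching the strict DEC conformally goes back to Schoen-Yau \cite{SchoenYau}, and was carried out with a semilinear equation by Jaracz \cite{Jaracz}. The exponential substitution which lets us use a linear equation is the familiar one of Hopf and Cole. The principle that a strict jump inequality allows a purely local smoothing is known for Ricci curvature from Perelman \cite{Perelman}, and for scalar curvature from Brendle-Marques-Neves \cite{BMN} and B\"ar-Hanke \cite{BaerHanke}. The null form \eqref{eq:nullcrease} of the crease condition appears for umbilic data in \cite{AAQW}. The main new ingredient is the boosted interpolation \eqref{eq:family}--\eqref{eq:newdata}.

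\vspace{12pt}

\noindent{\bf The nonspin case.} Theorem \ref{thm:smoothing} makes no topological assumption, so it can be combined with other versions of the smooth PMT. Building on work of Brendle-Wang \cite{BrendleWang}, the preprint of Hirsch-Khuri-Lesourd-Zhang \cite[Theorem 1.2]{HKLZ} proves $E\geq|P|$ for complete boundaryless data of any dimension $n\geq3$ which satisfy the DEC and have a single end, on which
\begin{equation}\label{eq:holder}
g_{ij}-\delta_{ij}\in C^{6,\alpha}_{-q},\qquad k\in C^{5,\alpha}_{-q-1},\qquad\mu,J\in C^{0,\alpha}_{-n-q_0}
\end{equation}
for some $\alpha\in(0,1)$, $\frac{n-2}{2}<q<n-2$, and $q_0>0$. This gives the following by-product, which plays no role in the proof of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:nonspin}
If $M_+^n$ has one end and satisfies \eqref{eq:holder} there, then Theorem \ref{thm:main} holds without the spin hypothesis.
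\end{corollary}

\vspace{6pt}

\noindent{\bf Organization.} Section \ref{sec:null} expresses the constraints and the crease condition in null components. The conformal change is made in Section \ref{sec:strict}. Section \ref{sec:smooth} removes the crease and ends with the proofs of the results stated above.

\section{Bartnik Data and the Constraint Equations}\label{sec:null}

\subsection{The crease condition}
For numbers $a,b$, a covector $\xi$ on $\Sigma$, and a metric $\gamma$ on $\Sigma$, put
\begin{equation}
\Theta_\gamma(a,b,\xi)=\tfrac12(a+b)-\sqrt{\tfrac14(a-b)^2+|\xi|^2_\gamma}.
\end{equation}
This function is positively homogeneous in $(a,b,\xi)$, and it is superadditive by the triangle inequality. Moreover,
\begin{equation}\label{eq:cone}
\Theta_\gamma(a,b,\xi)\geq0\quad\Longleftrightarrow\quad a\geq0,\quad b\geq0,\quad ab\geq|\xi|^2_\gamma,
\end{equation}
and the same equivalence holds with all four inequalities strict. From now on let $a,b$ denote the boosted jumps of the null expansions,
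\begin{equation}\label{eq:ab}
a=e^{f}(H_-+K_-)-(H_++K_+),\qquad b=e^{-f}(H_--K_-)-(H_+-K_+).
\end{equation}
Then $\frac12(a+b)$ is the left side of \eqref{eq:crease}, and $\frac12(a-b)$ is the expression in parentheses on the right side. Thus \eqref{eq:crease} states that
\begin{equation}\label{eq:nullcrease}
\Theta_{\gamma_0}(a,b,\beta^\Delta)\geq0.
\end{equation}
We call the crease \emph{strict} if this inequality is strict at every point of $\Sigma$.

\subsection{The constraints in a collar}
Consider initial data on the product of $\Sigma$ with an interval, written as
\begin{equation}\label{eq:collar}
g=dt^2+\gamma,\qquad k=p\,dt^2+dt\otimes\beta+\beta\otimes dt+\kappa,
\end{equation}
where $\gamma,p,\beta,\kappa$ are $t$-dependent tensors on $\Sigma$. A prime will denote a $t$-derivative, and $d$ applied to $p$, $K$ or $f$ is the differential along $\Sigma$. The null second fundamental forms of the level sets of $t$ are
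\begin{equation}
U=\tfrac12\gamma'+\kappa,\qquad V=\tfrac12\gamma'-\kappa,
\end{equation}
and their traces are $H+K$ and $H-K$. We collect the densities in the triple
\begin{equation}
\mathcal{C}(g,k)=\left(\mu+J(\partial_t),\ \mu-J(\partial_t),\ J|_{T\Sigma}\right),\qquad\text{so that}\qquad\Theta_\gamma(\mathcal{C}(g,k))=\mu-|J|_g.
\end{equation}

\begin{lemma}\label{lem:constraints}
For data of the form \eqref{eq:collar},
\begin{equation}\label{eq:constraints}
\mathcal{C}(g,k)=\left(-\Tr_\gamma(U'-pU),\ -\Tr_\gamma(V'+pV),\ \beta'-dp\right)+Q(\gamma,U,V,\beta).
\end{equation}
Here $Q$ is a smooth function of its arguments and of their derivatives along $\Sigma$ up to second order. It involves neither $p$ nor any $t$-derivative of its arguments.
\end{lemma}

\begin{proof}
Let $A=\frac12\gamma'$, $H=\Tr_\gamma A$, and $K=\Tr_\gamma\kappa$. We have
\[
R_g=R_\gamma-2H'-H^2-|A|^2,\qquad\Tr_gk=p+K,\qquad|k|^2=p^2+2|\beta|^2+|\kappa|^2.
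\]
Next apply the identity $(\Div_gk)(X)=\Div_g(k(X,\cdot))-\frac12\langle k,\mathcal{L}_Xg\rangle$ to $X=\partial_t$, and to $t$-independent vector fields $X$ tangent to $\Sigma$. Altogether this gives
\begin{align*}
\mu&=-H'+pK+\tfrac12\left(R_\gamma-H^2-|A|^2+K^2-|\kappa|^2\right)-|\beta|^2,\\
J(\partial_t)&=-K'+pH+\Div_\gamma\beta-\langle A,\kappa\rangle,\\
J|_{T\Sigma}&=\beta'-dp+H\beta+\Div_\gamma\kappa-dK.
\end{align*}
Now substitute $H'=\Tr_\gamma A'-2|A|^2$ and $K'=\Tr_\gamma\kappa'-2\langle A,\kappa\rangle$, take the sum and difference of the first two equations, and use $A=\frac12(U+V)$ and $\kappa=\frac12(U-V)$.
\end{proof}

\section{Deformation to Strict Inequalities}\label{sec:strict}

After decreasing $q$ we may assume that $\frac{n-2}{2}<q<n-2$. Extend $r$ to a smooth positive function on $M_+^n$. We use one standard fact about the Laplacian of $g_+$: if $s=O_1(r^{-2q-2})$ is smooth, then the problem $-\Delta u=s$ on $M_+^n$, with any constant boundary value on $\Sigma$, has a smooth solution $u=O_2(r^{-q})$. Indeed, after subtracting a cutoff function the boundary value is zero. Since $s\in L^{2n/(n+2)}$, the Sobolev inequality and the Riesz representation theorem give a solution in $L^{2n/(n-2)}$. By local elliptic estimates it is smooth up to $\Sigma$ and tends to zero at infinity. The barrier $r^{-q}$, for which $-\Delta r^{-q}=(q(n-2-q)+o(1))r^{-q-2}$, then gives $u=O(r^{-q})$, and scaled Schauder estimates control the derivatives.

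\begin{proposition}\label{prop:strict}
Let $(M^n_\pm,g_\pm,k_\pm)$ be as in Theorem \ref{thm:smoothing}. For all small $\varepsilon>0$ there is an asymptotically flat DEC-creased initial data set $(M^n_\pm,\tilde g_\pm,\tilde k_\pm)$ with strict crease, such that $\tilde\mu>|\tilde J|_{\tilde g}$ on both sides up to the boundary. In each end, $\tilde P=P$ and $\tilde E=E+O(\varepsilon)$.
\end{proposition}

\begin{proof}
Let $\sigma$ equal $Cr^{-2q-2}$ on $M_+^n$ and $C$ on $M_-^n$, where the constant $C>0$ is so large that $\sigma\geq|k|^2$. On each side solve $-\Delta\rho_0=\sigma$ with $\rho_0|_\Sigma=0$, requiring $\rho_0=O_2(r^{-q})$ on $M_+^n$. Let $h=O_2(r^{-q})$ be the harmonic function on $M_+^n$ with $h|_\Sigma=1$, and put $h=1$ on $M_-^n$. The maximum principle gives $\rho_0,h\geq0$, and Hopf's lemma gives $\partial_\nu h<0$ along $\partial M_+^n$. Hence for a large constant $L$, the restrictions $\rho_\pm$ of $\rho=\rho_0+Lh$ to $M_\pm^n$ satisfy
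\begin{equation}\label{eq:rho}
e^{f}\partial_\nu\rho_--\partial_\nu\rho_+>0,\qquad e^{-f}\partial_\nu\rho_--\partial_\nu\rho_+>0\qquad\text{on }\Sigma.
\end{equation}
Note that $\rho\geq0$, that $-\Delta\rho=\sigma$ on each side, and that $\rho_\pm=L$ on $\Sigma$. For $0<\varepsilon\leq\frac{1}{n-2}$ define
\begin{equation}
w=\varepsilon(1-e^{-\rho}),\qquad\tilde g=e^{2w}g,\qquad\tilde k=e^wk.
\end{equation}

Consider first the DEC. On each side the densities transform as
\begin{equation}\label{eq:conformal}
e^{2w}\tilde\mu=\mu-(n-1)\left(\Delta w+\tfrac{n-2}{2}|\nabla w|^2\right),\qquad e^w\tilde J=J+(n-1)k(\nabla w,\cdot).
\end{equation}
Since $\nabla w=\varepsilon e^{-\rho}\nabla\rho$ and $-\Delta w=\varepsilon e^{-\rho}(\sigma+|\nabla\rho|^2)$, and since $(n-2)\varepsilon e^{-\rho}\leq1$, we find
\begin{align}
\begin{split}
e^{2w}\left(\tilde\mu-|\tilde J|_{\tilde g}\right)&\geq\mu-|J|_g+(n-1)\varepsilon e^{-\rho}\left(\sigma+\tfrac12|\nabla\rho|^2-|k||\nabla\rho|\right)\\
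&\geq(n-1)\varepsilon e^{-\rho}\left(\sigma-\tfrac12|k|^2\right)>0.
\end{split}
\end{align}

Along $\Sigma$, the two new metrics induce the same metric $e^{2w}\gamma_0$, and on each side
\[
\tilde H=e^{-w}\left(H+(n-1)\partial_\nu w\right),\qquad\tilde K=e^{-w}K,\qquad\tilde\beta=\beta.
\]
Keep the same hyperbolic angle $f$. Then \eqref{eq:rho} shows that $e^w\tilde a>a$ and $e^w\tilde b>b$. By \eqref{eq:cone} and \eqref{eq:nullcrease}, it follows that $\tilde a,\tilde b>0$ and $\tilde a\tilde b>e^{-2w}|\beta^\Delta|^2_{\gamma_0}$. Thus the new crease is strict.

Finally, $w=O_2(r^{-q})$, so \eqref{eq:AF} persists. The terms added to $\mu$ and $J$ in \eqref{eq:conformal} are $O(r^{-2q-2})$, which is integrable because $2q+2>n$. Up to errors $O(r^{-2q-1})$, whose integrals over $S_r$ tend to zero, the momentum integrand is unchanged and the energy integrand changes by $-2(n-1)\varepsilon\,\partial_\upsilon\rho$. Therefore
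\begin{equation}
\tilde P=P,\qquad\tilde E=E-\frac{\varepsilon}{\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\partial_\upsilon\rho\,dA.
\end{equation}
The limit is independent of $\varepsilon$, and it is finite by the divergence theorem since $\Delta\rho\in L^1$.
\end{proof}

\section{Smoothing the Crease}\label{sec:smooth}

\begin{proposition}\label{prop:smooth}
Let $(M^n_\pm,g_\pm,k_\pm)$ be a DEC-creased initial data set with strict crease, and suppose that $\mu>|J|$ on both sides up to the boundary. Then there are smooth initial data $(g,k)$ on $M^n$ with $\mu>|J|$ everywhere, which agree with $(g_\pm,k_\pm)$ outside a compact collar of $\Sigma$.
\end{proposition}

\begin{proof}
Join the Gaussian collars of the two sides to form $\Sigma\times[-t_0,t_0]$, with $\nu=\partial_t$ and with $t\geq0$ on $M_+^n$. This determines a smooth structure on $M^n$, whose diffeomorphism type does not depend on the collars used. Write $(g_\pm,k_\pm)$ in the form \eqref{eq:collar}, and extend $\gamma_\pm,p_\pm,\beta_\pm,\kappa_\pm$ smoothly to all $|t|\leq t_0$, decreasing $t_0$ if necessary. This also extends $U_\pm$ and $V_\pm$. Regard $f$ as independent of $t$.

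\medskip\noindent\emph{The construction.} For $\lambda\in[0,1]$ set
\begin{align}\label{eq:family}
\begin{aligned}
U_\lambda&=(1-\lambda)e^{\lambda f}U_-+\lambda e^{(\lambda-1)f}U_+,&\qquad\beta_\lambda&=(1-\lambda)\beta_-+\lambda\beta_+,\\
V_\lambda&=(1-\lambda)e^{-\lambda f}V_-+\lambda e^{(1-\lambda)f}V_+,&p_\lambda&=(1-\lambda)p_-+\lambda p_+.
\end{aligned}
\end{align}
These are the quantities of $M_-^n$ when $\lambda=0$ and those of $M_+^n$ when $\lambda=1$. They satisfy
\begin{equation}\label{eq:ODE}
\partial_\lambda U_\lambda-fU_\lambda=-e^{(\lambda-1)f}\left(e^fU_--U_+\right),\qquad
\partial_\lambda V_\lambda+fV_\lambda=-e^{(1-\lambda)f}\left(e^{-f}V_--V_+\right).
\end{equation}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$, and $\chi'>0$ on $(-1,1)$. For $0<\delta<t_0/2$, substitute $\lambda=\lambda(t)=\chi(t/\delta)$ in \eqref{eq:family} and define
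\begin{align}\label{eq:newdata}
\begin{gathered}
U=U_\lambda,\qquad V=V_\lambda,\qquad\beta=\beta_\lambda,\qquad p=p_\lambda+f\lambda',\\
\kappa=\tfrac12(U-V),\qquad\gamma(t)=\gamma_-(-\delta)+\int_{-\delta}^t(U+V)\,ds.
\end{gathered}
\end{align}
Let $(g,k)$ be given by \eqref{eq:collar}. These data are smooth, and since $\gamma'=U+V$ their null second fundamental forms are $U$ and $V$. For $t\leq-\delta$ they coincide with $(g_-,k_-)$. For $t\geq\delta$ we have $k=k_+$ and $\gamma'=\gamma_+'$, so $\gamma=\gamma_++\eta$ for a tensor $\eta$ independent of $t$. As $U$ and $V$ are bounded in $C^2(\Sigma)$ uniformly in $t$ and $\delta$,
\begin{equation}\label{eq:close}
\sup_{|t|\leq\delta}\|\gamma(t)-\gamma_0\|_{C^2(\Sigma)}=O(\delta),\qquad\|\eta\|_{C^2(\Sigma)}=O(\delta).
\end{equation}
In particular $\gamma$ is positive definite for small $\delta$.

To rejoin $M_+^n$, fix a cutoff $\zeta(t)$ equal to $1$ for $t\leq t_0/2$ and to $0$ near $t_0$, and replace $\gamma$ by $\gamma_++\zeta\eta$ for $t\geq\delta$, leaving $k$ unchanged. On $\Sigma\times[\delta,t_0]$ we then have $k=k_+$ and $\|g-g_+\|_{C^2}=O(\delta)$. Since $(g_+,k_+)$ satisfies the strict DEC on the compact set $\Sigma\times[0,t_0]$, the strict DEC holds for $t\geq\delta$ once $\delta$ is small. It remains to examine the layer $|t|\leq\delta$.

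\medskip\noindent\emph{The DEC in the layer.} Insert \eqref{eq:newdata} into Lemma \ref{lem:constraints} and collect the terms containing $\lambda'$. By \eqref{eq:ODE} the result is the exact identity
\begin{equation}\label{eq:split}
\mathcal{C}(g,k)=\lambda'\,\mathcal{S}(\lambda,t,\gamma)+\mathcal{R}(\lambda,t,\gamma),
\end{equation}
where, with $\partial_t$ taken at fixed $\lambda$,
\begin{align*}
\mathcal{S}&=\left(e^{(\lambda-1)f}\Tr_\gamma(e^fU_--U_+),\ \ e^{(1-\lambda)f}\Tr_\gamma(e^{-f}V_--V_+),\ \ \beta_+-\beta_--df\right),\\
\mathcal{R}&=\left(-\Tr_\gamma(\partial_tU_\lambda-p_\lambda U_\lambda),\ -\Tr_\gamma(\partial_tV_\lambda+p_\lambda V_\lambda),\ \partial_t\beta_\lambda-dp_\lambda\right)+Q(\gamma,U_\lambda,V_\lambda,\beta_\lambda).
\end{align*}
View $\lambda\in[0,1]$, $t\in[-t_0,t_0]$, and the metric $\gamma$ on $\Sigma$ as independent variables. Then $\mathcal{S}$ and $\mathcal{R}$ do not involve $\delta$, and they depend continuously in $C^0(\Sigma)$ on $(\lambda,t,\gamma)$ when metrics are given the $C^2(\Sigma)$ topology. At $(t,\gamma)=(0,\gamma_0)$, we have by \eqref{eq:ab}
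\[
\mathcal{S}(\lambda,0,\gamma_0)=\left(e^{(\lambda-1)f}a,\ e^{(1-\lambda)f}b,\ \beta^\Delta\right).
\]
The first two entries are positive and have product $ab>|\beta^\Delta|^2_{\gamma_0}$, because the crease is strict. Hence $\Theta_{\gamma_0}(\mathcal{S}(\lambda,0,\gamma_0))>0$ for every $\lambda\in[0,1]$. Furthermore, Lemma \ref{lem:constraints} shows that $\mathcal{R}(0,0,\gamma_0)$ and $\mathcal{R}(1,0,\gamma_0)$ are the values of $\mathcal{C}(g_-,k_-)$ and $\mathcal{C}(g_+,k_+)$ on $\Sigma$, and $\Theta_{\gamma_0}$ is positive on both by hypothesis.

By compactness of $[0,1]\times\Sigma$ and \eqref{eq:close}, there are thus constants $c\in(0,\frac12)$ and $C$ such that for all small $\delta$, throughout the layer,
\begin{equation}
\Theta_\gamma(\mathcal{S})\geq c,\qquad\Theta_\gamma(\mathcal{R})\geq-C,\qquad\text{and}\qquad\Theta_\gamma(\mathcal{R})>0\ \text{ wherever }\lambda\notin[c,1-c].
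\end{equation}
Since $\lambda'\geq0$, superadditivity and \eqref{eq:split} give
\begin{equation}
\mu-|J|_g\ \geq\ \lambda'\,\Theta_\gamma(\mathcal{S})+\Theta_\gamma(\mathcal{R}).
\end{equation}
The right side is positive wherever $\lambda\notin[c,1-c]$. At the remaining points $\lambda'\geq c_1/\delta$, where $c_1>0$ is the minimum of $\chi'$ on the compact set $\chi^{-1}([c,1-c])\subset(-1,1)$. There the right side is at least $cc_1/\delta-C$, which is positive for small $\delta$.
\end{proof}

\begin{remark}
The term $f\lambda'$ in $p=k(\partial_t,\partial_t)$ has a simple meaning. Along a slice in a spacetime, $p$ is the rate at which the frame normal to the level sets of $t$ is boosted as $t$ increases. This term therefore bends the slice through the total angle $f$. Its tangential derivative produces the $df$ in $\beta^\Delta$, and the exponentials in \eqref{eq:family} record how the two null normals scale under the boost.
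\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:smoothing}]
Apply Proposition \ref{prop:strict} and then Proposition \ref{prop:smooth}. The second step does not alter the ends. We obtain smooth asymptotically flat data on $M^n$ with $\mu>|J|$, whose energy-momentum in each end is $(E+O(\varepsilon),P)$. This proves Theorem \ref{thm:smoothing}. If $M^n$ is spin, then Theorem \ref{thm:witten} gives $E+O(\varepsilon)\geq|P|$ in each end, and letting $\varepsilon\to0$ proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonspin}]
Under \eqref{eq:holder}, scaled Schauder estimates give $\rho,w\in C^{6,\alpha}_{-q}$ on the end, and the terms added to $\mu$ and $J$ in \eqref{eq:conformal} lie in $C^{0,\alpha}_{-2q-2}$. The smooth data just constructed therefore satisfy \eqref{eq:holder}, with $q_0$ replaced by $\min(q_0,2q+2-n)>0$. Now use \cite[Theorem 1.2]{HKLZ} in place of Theorem \ref{thm:witten}.
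\end{proof}

\end{document}
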